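\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)}}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\statement}[3]{\begin{gather}\tag{#1}\label{#2}\parbox{\dimexpr\linewidth-5em}{#3}\end{gather}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Rpos}{{\mathbb{R}^+}}
\newcommand{\Rnon}{{\mathbb{R}^+_0}}
\newcommand{\opL}{\mathfrak{L}}
\newcommand{\Kern}{\mathcal{K}}
\newcommand{\Sz}{\mathcal{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\lie}{\mathfrak}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
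\DeclareMathOperator{\Exp}{Exp}
\numberwithin{equation}{section}

\begin{document}
\title[Integrable kernels and the topological dimension]{Integrable kernels for sub-Laplacians and radial multipliers in the topological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\opL$ be a homogeneous sub-Laplacian on a stratified group $G$ of topological dimension $d$. We prove that, if the convolution kernel of $F(\opL)$ is integrable on $G$, then $F(|\xi|^2)$ is the Fourier transform of an integrable function on $\RR^d$. For an arbitrary sub-Laplacian on an arbitrary simply connected nilpotent Lie group we prove the same implication locally on $(0,\infty)$, also with polynomial weights. In particular, integrability of the kernel forces $F$ to be of class $C^{(d-1)/2}$ there. On groups of Heisenberg type this characterises the multipliers with compact support in $(0,\infty)$ whose kernel is integrable. We also obtain a transplantation theorem from any sub-Riemannian manifold to the Euclidean space of the same dimension.
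\end{abstract}

\maketitle

\section{Introduction}

The Fourier transform of an integrable function on $\RR^d$ is continuous, and in general no better. If the function is radial, however, its Fourier transform has $(d-1)/2$ derivatives away from the origin (cf.\ \cite{Sch,GS}). Radial functions are the convolution kernels of functions of the Laplace operator $\Delta_d=-\sum_j\partial_j^2$, so this improved Riemann--Lebesgue lemma is a property of a functional calculus. One can therefore look for its counterpart for other operators, and ask which dimension appears in it.

Let $G$ be a connected Lie group of polynomial growth, and let $\opL=-\sum_i X_i^2$ be a sub-Laplacian, where the $X_i$ are left-invariant vector fields generating the Lie algebra. For a bounded Borel function $F$ on $\Rnon=[0,\infty)$, we write $\Kern_{F(\opL)}$ for the convolution kernel of $F(\opL)$. This kernel determines $F$ up to null sets of the Plancherel measure $\sigma_\opL$, which is defined by $\|\Kern_{F(\opL)}\|_2=\|F\|_{L^2(\sigma_\opL)}$.

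By a theorem of Hulanicki (see \cite{Hu} and \cite[Theorem 1.1]{MRT}), Schwartz multipliers have Schwartz kernels. Martini, Ricci and Tolomeo \cite{MRT} studied the opposite direction. For solvable noncompact $G$ they showed that a continuous multiplier with a Schwartz kernel is a Schwartz function, and they raised the question of the validity of the following statement.
\statement{RL}{st:rl}{If $\Kern_{F(\opL)}\in L^1(G)$, then $F$ agrees $\sigma_\opL$-almost everywhere with a function in $C_0(\Rnon)$.}
They proved it for homogeneous sub-Laplacians on stratified groups, for abelian groups and for the plane motion group. See \cite{Ca} for commuting systems on $2$-step groups.

Suppose that $G$ is nilpotent and simply connected, and that $F$ is continuous. Pushing an integrable kernel forward to $G/[G,G]\cong\RR^{d_1}$ shows that $\Kern_{F(\Delta_{d_1})}$ is integrable. This argument ignores most of the group, since $d_1$ can equal $2$ however large $G$ is. Our first result says that $d_1$ can be replaced by the full dimension of $G$.

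\begin{thm}\label{thm:strat}
Let $G$ be a stratified group of topological dimension $d$ and $\opL$ be a homogeneous sub-Laplacian on $G$. There is a constant $C$ such that
\begin{equation}\label{eq:main}
\|F(\Delta_d)\|_{L^1(\RR^d)\to L^1(\RR^d)}\le C\,\|F(\opL)\|_{L^1(G)\to L^1(G)}
\end{equation}
for all bounded Borel functions $F$. Moreover, if $\Kern_{F(\opL)}\in L^1(G)$, then $\Kern_{F(\Delta_d)}\in L^1(\RR^d)$.
\end{thm}

Locally in the spectral variable, no homogeneity is needed. To state this, let $k_F=\Kern_{F(\Delta_1)}$ be the inverse Fourier transform of the even function $\rho\mapsto F(\rho^2)$, and let $A^\alpha$ be the space of those $F$ for which
\[
\|F\|_{A^\alpha}=\int_\RR|k_F(t)|\,(1+|t|)^\alpha\,dt<\infty .
\]
Let $|x|$ be the Carnot--Carath\'eodory distance of $x\in G$ from the identity, and set $L^1_s(G)=L^1(G,(1+|x|)^s\,dx)$.

\begin{thm}\label{thm:nilp}
Let $G$ be a simply connected nilpotent Lie group of dimension $d\ge1$, let $\opL$ be any sub-Laplacian on $G$, and let $s\ge0$. If $F$ is a bounded Borel function and $\Kern_{F(\opL)}\in L^1_s(G)$, then $F$ agrees $\sigma_\opL$-almost everywhere with a function $\tilde F\in C_0(\Rnon)$, and
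\begin{equation}\label{eq:nilp}
\|\eta\tilde F\|_{A^{s+(d-1)/2}}\le C_{\eta,s}\,\|\Kern_{F(\opL)}\|_{L^1_s(G)}
\end{equation}
for all $\eta\in C_c^\infty(\Rpos)$. In particular, $\tilde F$ is locally of class $C^{s+(d-1)/2}$ on $\Rpos=(0,\infty)$.
\end{thm}

By Lemma \ref{lem:quot} below, for continuous $F$ the estimate \eqref{eq:nilp} extends to every connected Lie group of polynomial growth with a simply connected nilpotent quotient of dimension $d$.

M\"uller and Seeger \cite{MSe} proved sharp wave estimates on groups of Heisenberg type, and deduced sufficient conditions for multipliers in terms of the norm of $A^{(d-1)/2}$. Together with their wave estimates, Theorem \ref{thm:nilp} gives the following characterisation, which also shows that \eqref{eq:nilp} cannot be improved in general.

\begin{cor}\label{cor:htype}
Let $G$ be a group of Heisenberg type of dimension $d$, with its standard sub-Laplacian $\opL$, and let $s\ge0$. For a bounded Borel function $F$ with compact support in $\Rpos$, the following are equivalent:
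\begin{enumerate}
\item $\Kern_{F(\opL)}\in L^1_s(G)$;
\item $\Kern_{F(\Delta_d)}\in L^1_s(\RR^d)$;
\item $F\in A^{s+(d-1)/2}$.
\end{enumerate}
\end{cor}

For an elliptic operator on a $d$-dimensional manifold, multiplier bounds can be transplanted to $\RR^d$ by freezing the coefficients, as shown by Mityagin and by Kenig, Stanton and Tomas \cite{Mi,KST}. For a sub-Laplacian this procedure retains only the horizontal directions. Nevertheless, on $L^1$ the conclusion remains true up to a constant.

\begin{thm}\label{thm:manifold}
Let $M$ be a $d$-dimensional manifold with a smooth positive measure. Let $\opL$ be a nonnegative self-adjoint extension of $\sum_iX_i^*X_i$, where the $X_i$ are smooth real vector fields satisfying H\"ormander's condition. Then the following hold for all $F\in C_0(\Rnon)$, with constants independent of $F$.
\begin{enumerate}
\item $\|F(\Delta_d)\|_{1\to1}\lesssim\sup_{0<t\le1}\|F(t\opL)\|_{1\to1}$.
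\item For all $p\in[1,2]$ and $\eta\in C_c^\infty(\Rpos)$,
\[
\sup_{R\ge1}R^{(d-1)(1/p-1/2)}\|k_{\eta F}\|_{L^p(R,2R)}\lesssim\sup_{0<t\le1}\|F(t\opL)\|_{p\to p}.
\]
\end{enumerate}
\end{thm}

For instance, if the Bochner--Riesz means $(1-t\opL)_+^\alpha$, where $\alpha>0$, are uniformly bounded on $L^p(M)$, then $\alpha\ge d|1/p-1/2|-1/2$, with strict inequality for $p=1$. Sufficient conditions with this exponent on groups of Heisenberg type can be found in \cite{Ni,MNSS}.

The role of the topological dimension in multiplier theorems was discovered by M\"uller and Stein \cite{MSt} and Hebisch \cite{He}. The work closest to ours is that of Martini, M\"uller and Nicolussi Golo \cite{MMN}, which extends \cite{MSt,MM}. They proved that a Mihlin--H\"ormander theorem for a sub-Laplacian requires at least $d|1/p-1/2|$ derivatives, and that wave estimates lose at least $(d-1)|1/p-1/2|$ derivatives. Those results are obtained from lower bounds for particular oscillating multipliers, whereas the results above constrain every multiplier. The two exponents are recovered from Theorem \ref{thm:manifold}(ii) by taking $\eta(\lambda)e^{iR\lambda}$ and $\eta(\lambda)\cos(R\sqrt\lambda)$.

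From \cite{MMN} we take the idea of working where the symbol of $\opL$ does not vanish, near a geodesic without conjugate points. This gives information on the wave equation for short times only. An arbitrary multiplier involves all times, and we must show that late times cannot cancel the contribution of early ones. To this end we construct a wave that focuses at the identity, and prove that its singularities do not come back there. The proof uses the generator of dilations, in the spirit of Mourre's method \cite{Mo}. If $\opL$ is not homogeneous, dilations deform the group, and at spatial scale $R$ the argument works only up to time $R^{1+\kappa}$, where $\kappa(r-2)<1$ and $r$ is the step. An induction on the dimension takes care of the remaining times provided that $\kappa(d-2)>1$. The two conditions are compatible because $r<d$.

There are limits to these results. The reverse of \eqref{eq:main} is false in general, because Yang \cite{Ya} has found $2$-step groups whose multiplier threshold exceeds $d/2$. We do not prove the global inequality \eqref{eq:main} for nonhomogeneous sub-Laplacians. Nor do we decide \eqref{st:rl} for all simply connected groups of polynomial growth; without simple connectedness it can fail (Remark \ref{rem:reduced}).

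\subsection*{Structure of the paper}
Section \ref{s:wave} contains estimates for the wave equation on the contractions of a nilpotent group. The focusing waves are constructed in Section \ref{s:focus}. Theorems \ref{thm:strat} and \ref{thm:manifold} are proved in Section \ref{s:strat}. In Section \ref{s:nilp} we prove \eqref{eq:nilp} for continuous multipliers and deduce Corollary \ref{cor:htype}. The continuity assumption is removed in Section \ref{s:cont}.

\subsection*{Notation}
Throughout, $\nu=(d-1)/2$. We set $\hat h(\rho)=\int h(t)e^{-it\rho}\,dt$ and write $\check h$ for the inverse Fourier transform. Powers of $i\rho$ are principal values. The symbol $\nabla^n$ stands for the Euclidean derivatives of order $n$, and $H^n$ for the Euclidean Sobolev space. An estimate containing $\lambda^{-N}$ or $R^{-N}$ holds for every $N$, with a constant depending on $N$. All the results are immediate for $d=1$, so we assume $d\ge2$.

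\section{Contractions and the wave equation}\label{s:wave}

We first recall how kernels behave under quotients.

\begin{lem}[{\cite[Lemma 2.2]{MRT}}]\label{lem:quot}
Let $G$ be a connected Lie group of polynomial growth, and let $\tilde\opL$ be the push-forward of a sub-Laplacian $\opL$ to a quotient of $G$. If $F$ is continuous and $\Kern_{F(\opL)}\in L^1(G)$, then $\Kern_{F(\tilde\opL)}$ is the push-forward of the measure $\Kern_{F(\opL)}\,dx$.
\end{lem}

From now on $G$ is simply connected and nilpotent of step $r$, and we identify it with its Lie algebra $\lie g$. There is a homomorphism $\varpi:G\to\RR$ which pushes $\opL$ forward to $\Delta_1$. Hence, for $F$ as in the lemma, $k_F\in L^1(\RR)$ and
\begin{equation}\label{eq:push}
\int_\RR k_F\,\phi=\int_G\Kern_{F(\opL)}\,(\phi\circ\varpi)\qquad\text{for all }\phi\in L^\infty(\RR).
\end{equation}
Since $\opL$ is real and self-adjoint, $\Kern_{F(\opL)}(x^{-1})=\Kern_{F(\opL)}(x)$. So, for all $g\in C_c^\infty(G)$,
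\begin{equation}\label{eq:pair}
\int_G\Kern_{F(\opL)}\,g=F(\opL)g(0)=\int_\RR k_F(t)\,\cos(t\sqrt\opL)g(0)\,dt .
\end{equation}

Write $\lie g=\lie v_1\oplus\dots\oplus\lie v_r$, where $\bigoplus_{m\ge j}\lie v_m$ is the $j$th term of the lower central series. Let $\delta_u$ be the linear map equal to $u^j$ on $\lie v_j$. Fix adapted coordinates $x_1,\dots,x_d$, with weights $w_1,\dots,w_d\in\{1,\dots,r\}$, and set $\|x\|=\max_a|x_a|^{1/w_a}$.

The brackets $[x,x']_\eps=\delta_\eps[\delta_\eps^{-1}x,\delta_\eps^{-1}x']$ and the vectors $\eps^{-1}\delta_\eps X_i$ depend polynomially on $\eps$. They define groups $G_\eps$ with underlying space $\lie g$, left-invariant vector fields $X_i^\eps$ on $G_\eps$, and sub-Laplacians $\opL_\eps=-\sum_i(X_i^\eps)^2$, for all $\eps\ge0$ (cf.\ \cite{CR}). We have $\opL_1=\opL$, while $\opL_0$ is a homogeneous sub-Laplacian on the stratified group $G_0$. The map $\delta_u:G_\eps\to G_{u\eps}$ is an isomorphism, and
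\begin{equation}\label{eq:scale}
\opL_\eps(f\circ\delta_u)=u^2(\opL_{u\eps}f)\circ\delta_u .
\end{equation}
When $\opL$ is homogeneous we take the $\lie v_j$ to be the layers, so that $\opL_\eps=\opL$ for all $\eps$.

Say that a polynomial $c(x,\eps)$ has degree $m$ if $c(\delta_ux,u\eps)=u^mc(x,\eps)$. Then $|c(x,\eps)|\lesssim(1+\|x\|)^m$ for $\eps\in[0,1]$, and $c=0$ if $m<0$. The coefficient of $\partial_a$ in $X_i^\eps$ has degree $w_a-1$. Therefore a smooth version of $1+\|x\|$ has bounded horizontal gradient, uniformly in $\eps\in[0,1]$. In particular $\|x\|\lesssim1+|x|$.

Let $Y_a^\eps$ be the right-invariant vector field on $G_\eps$ equal to $\partial_a$ at the origin. The matrix expressing the $Y_a^\eps$ in terms of the $\partial_b$ is unipotent, with entries of degree $w_b-w_a$, and the same is true of its inverse. Consequently
\begin{equation}\label{eq:dX}
\partial_\eps^mX_i^\eps=\sum_bc^m_{ib}\,Y_b^\eps,\qquad\deg c^m_{ib}=w_b-1-m\le r-1-m .
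\end{equation}

Let $f=(f_0,f_1)$ be a pair of smooth functions supported in a fixed compact set. Let $u^\eps$ solve $(\partial_t^2+\opL_\eps)u^\eps=0$ with Cauchy data $f$ at $t=0$. The solution is smooth, because the $Y_a^\eps$ commute with $\opL_\eps$. By finite propagation speed (see, e.g., \cite{Si}), it is supported where $\|x\|\lesssim1+|t|$. We set $W_f(t,\eps)=u^\eps(t,0)$.

\begin{lem}\label{lem:deps}
For all $j\in\NN$, $t\in\RR$ and $\eps\in[0,1]$,
\[
|\partial_\eps^jW_f(t,\eps)|\lesssim_j(1+|t|)^{1+(r-1)j}\,\|f\|_{H^{j+d+1}} .
\]
\end{lem}
\begin{proof}
Fix $T\ge1$ and define
\[
\En_n(u)=\sup_{|t|\le T}\sum_D\Bigl(\|\partial_tDu(t)\|_2+\sum_i\|X_i^\eps Du(t)\|_2+T^{-1}\|Du(t)\|_2\Bigr),
\]
where $D$ ranges over the products of at most $n$ of the $Y_a^\eps$. Conservation of energy gives $\En_n(u^\eps)\lesssim\|f\|_{H^{n+1}}$. Similarly, if $u$ has zero Cauchy data, then
\begin{equation}\label{eq:energy}
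\En_n(u)\lesssim T\sup_{|t|\le T}\sum_D\|D(\partial_t^2+\opL_\eps)u(t)\|_2 .
\end{equation}
Applying this to difference quotients shows that $u^\eps$ is smooth in $\eps$. For $j\ge1$, the function $u_j=\partial_\eps^ju^\eps$ has zero Cauchy data and
\[
(\partial_t^2+\opL_\eps)u_j=-\sum_{m=1}^j\binom jm(\partial_\eps^m\opL_\eps)\,u_{j-m}.
\]

Expand $\partial_\eps^m(X_i^\eps)^2$ by the Leibniz rule and \eqref{eq:dX}. The two extreme terms add up to
\[
\sum_b\bigl(2c^m_{ib}\,X_i^\eps Y_b^\eps+(X_i^\eps c^m_{ib})\,Y_b^\eps\bigr).
\]
On the support of $u_{j-m}$, the coefficients here are $O(T^{r-2})$ and $O(T^{r-3})$ respectively. The other terms occur only for $m\ge2$. They are products of at most two of the $Y_b^\eps$, with coefficients $O(T^{2r-4})$. Applying $D$ to a coefficient does not increase its degree. Hence \eqref{eq:energy} gives
\[
\En_n(u_j)\lesssim T^{r-1}\sum_{m=1}^j\En_{n+1}(u_{j-m})+T^{2(r-1)}\sum_{m=2}^j\En_{n+2}(u_{j-m}).
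\]
By induction, $\En_n(u_j)\lesssim T^{(r-1)j}\|f\|_{H^{n+j+1}}$. Finally $|u_j(t,0)|\lesssim T\,\En_d(u_j)$ by Sobolev's embedding.
\end{proof}

Scaling now converts derivatives in $t$ into derivatives in $\eps$. For data of frequency $\lambda$ concentrated at the origin, a time derivative then costs much less than $\lambda$.

\begin{prp}\label{prp:dt}
Let $\lambda\ge1$, and assume that
\begin{equation}\label{eq:bump}
|\nabla^nf(x)|\le C_{n,N}\,\lambda^{n+2}(1+\lambda|x|_{\RR^d})^{-N}\qquad\text{for all }n,N\in\NN .
\end{equation}
Then, for all $n\in\NN$, $t\ne0$ and $\eps\in[0,1]$, with $T=1+|t|$,
\[
|\partial_t^nW_f(t,\eps)|\lesssim_n\lambda^{d+3}\,T\,|t|^{-n}\,(1+\eps\lambda T^{r-1})^n .
\]
If $\opL$ is homogeneous, the last factor can be omitted.
\end{prp}
\begin{proof}
By \eqref{eq:scale}, $W_f(ut,u\eps)=W_{(f_0\circ\delta_u,\,uf_1\circ\delta_u)}(t,\eps)$. Differentiation at $u=1$ gives
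\[
(t\partial_t+\eps\partial_\eps)W_f=W_{Bf},\qquad Bf=(Ef_0,(E+1)f_1),\quad E=\sum_aw_ax_a\partial_a .
\]
Therefore $(t\partial_t)^mW_f=\sum_j\binom mj(-\eps\partial_\eps)^jW_{B^{m-j}f}$. The linear vector field $E$ preserves the estimates \eqref{eq:bump}, so $\|B^lf\|_{H^n}\lesssim\lambda^{n+2}$ for all $l$ and $n$. The conclusion follows from Lemma \ref{lem:deps}, since $t^n\partial_t^n$ is a polynomial of degree $n$ in $t\partial_t$. In the homogeneous case $W_f$ does not depend on $\eps$, and only the term $j=0$ is present.
\end{proof}

\section{Focusing waves}\label{s:focus}

Let $H_\eps(x,\xi)=\sum_i\langle X_i^\eps(x),\xi\rangle^2$. Let $\Exp:\lie g^*\to\lie g$ be the sub-Riemannian exponential map of $G_0$ at the origin, defined by the Hamiltonian flow of $H_0/2$. This map is real-analytic, and its differential is invertible at some point (see \cite{Ag} and \cite[Chapter 11]{ABB}). So we can fix $\xi_0$ with $H_0(0,\xi_0)=1$ such that $t\xi_0$ is a regular point of $\Exp$ for all small $t>0$.

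Choose linear coordinates $y=(y_1,y')\in\RR\times\RR^{d-1}$ on $\lie g$ in which $\xi_0=dy_1$ and $\frac12\partial_\xi H_0(0,\xi_0)=\partial_{y_1}$. For small $\omega\in\RR^{d-1}$ and small $\eps\ge0$, the noncharacteristic Cauchy problem
\begin{equation}\label{eq:eik}
\sum_i(X_i^\eps S)^2=1,\qquad S|_{y_1=0}=\omega\cdot y'
\end{equation}
has a solution $S(y,\omega)$ on a fixed neighbourhood $U$ of the origin, with $\partial_yS$ close to $\xi_0$. It depends smoothly on $(y,\omega,\eps)$. We omit $\eps$ from the notation; all the estimates below are uniform in $\eps$.

Let $Z=\sum_i(X_i^\eps S)X_i^\eps$, and let $\gamma(t,\omega)$ be the integral curve of $Z$ starting at the origin. This is the geodesic with initial covector $\partial_yS(0,\omega)$. From \eqref{eq:eik} we get $ZS=1$ and $Z\partial_\omega S=0$. After shrinking $U$, the map $y\mapsto(S,\partial_\omega S)$ is a diffeomorphism on $U$, and
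\begin{equation}\label{eq:chart}
(S,\partial_\omega S)(\gamma(t,\omega),\omega)=(t,0),\qquad|S|+|\partial_\omega S|\simeq|y|_{\RR^d}.
\end{equation}

\begin{lem}\label{lem:hess}
For $\eps=0$ and small $t>0$, the matrix $\partial_\omega^2S(\gamma(t,0),0)$ is negative definite.
\end{lem}
\begin{proof}
Let $\partial_v=v\cdot\partial_\omega$, where $v\ne0$. Differentiating \eqref{eq:eik} twice gives $Z\partial_v^2S=-\sum_i(X_i^0\partial_vS)^2$. Since $\partial_v^2S$ vanishes at $y=0$, the matrix is negative semidefinite. If $v$ were in its kernel, differentiation of the identity in \eqref{eq:chart} would give $\partial_v\gamma(t,0)=0$. But $\gamma(t,\omega)=\Exp(t\,\partial_yS(0,\omega))$ and $\partial_v\partial_{y'}S(0,\omega)=v$, so $t\xi_0$ would be a critical point of $\Exp$.
\end{proof}

Note that
\[
(\opL_\eps-\rho^2)(e^{i\rho S}a)=e^{i\rho S}\bigl(-i\rho\,(2Z-\opL_\eps S)a+\opL_\eps a\bigr).
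\]
We solve the transport equations $(2Z-\opL_\eps S)a_j=\opL_\eps a_{j-1}$, where $a_{-1}=0$, with data $a_0=1$ and $a_j=0$ ($j\ge1$) on $\{y_1=0\}$. Asymptotic summation yields a symbol $a(y,\omega,\rho)\sim\sum_j(i\rho)^{-j}a_j(y,\omega)$ in $\rho\in\RR$ such that $a(0,\omega,\rho)=1$ and $(\opL_\eps-\rho^2)(e^{i\rho S}a)$ decreases rapidly in $\rho$, with all its derivatives.

We now fix the cutoffs. Take $\chi\in C_c^\infty(U)$ equal to $1$ near the origin. Take $t_0>0$ so small that Lemma \ref{lem:hess} applies at $t_0$, and $\chi=1$ near $\gamma(t,0)$ for $|t|\le2t_0$ and $\eps=0$. There are a ball $\Omega$ about $0\in\RR^{d-1}$ and a neighbourhood $U_0\Subset U\setminus\{0\}$ of $\gamma(t_0,0)$ with the following property: for $y\in U_0$ and small $\eps$, the function $S(y,\cdot)$ has negative definite Hessian on $\Omega$ and exactly one critical point there. The critical value $\vartheta(y)$ is smooth, and $\partial_{y_1}\vartheta\simeq1$.

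Take $\chi_0\in C_c^\infty(U_0)$ equal to $1$ near $\gamma(t_0,0)$. Finally take an open interval $I\Subset(0,2t_0)$ containing $t_0$, a function $b\in C_c^\infty(\Omega)$ with $\int b=1$, and $\eps_0\in(0,1]$. We choose $I$, $\supp b$ and $\eps_0$ so small that, for all $\omega\in\supp b$ and $\eps\le\eps_0$,
\begin{equation}\label{eq:cut}
\chi=1\text{ near }\gamma(t,\omega)\text{ if }|t|\le2t_0,\qquad\chi_0=1\text{ near }\gamma(t,\omega)\text{ if }t\in\overline I .
\end{equation}

The function
\[
\Phi(y,\rho)=\chi(y)\int e^{i\rho S(y,\omega)}a(y,\omega,\rho)\,b(\omega)\,d\omega
\]
will play the role of a Bessel function. It satisfies $\Phi(0,\rho)=1$. By stationary phase \cite[\S7.7]{Ho},
\begin{equation}\label{eq:sp}
\chi_0(y)\Phi(y,\rho)=e^{i\rho\vartheta(y)}q(y,\rho),\qquad q(y,\rho)=q_0(y)\,(i\rho)^{-\nu}+q_1(y,\rho)\quad(|\rho|\ge1),
\end{equation}
where $q$ and $q_1$ are symbols of orders $-\nu$ and $-\nu-1$. The same coefficient $q_0$ serves for both signs of $\rho$ because the Hessian is negative definite. This will matter in Section \ref{s:strat}.

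For $\beta\in C_c^\infty(\RR\setminus\{0\})$ and $\lambda\ge1$, set $\check\beta_\lambda(t)=\lambda\check\beta(\lambda t)$ and
\[
v^\beta_\lambda(t,y)=\frac1{2\pi}\int e^{it\rho}\,\Phi(y,\rho)\,\beta(\rho/\lambda)\,d\rho ,
\]
so that $v^\beta_\lambda(t,0)=\check\beta_\lambda(t)$. Let $V_\lambda^\beta$ be the exact solution of the wave equation for $\opL_\eps$ with the same Cauchy data as $v^\beta_\lambda$ at $t=0$. Call a family of functions of $(t,y)$ \emph{negligible} if their supports in $y$ lie in a fixed compact set and they are $O(\lambda^{-N})$ together with all their derivatives.

By \eqref{eq:chart}, the phase $\rho(t+S(y,\omega))$ is stationary in $(\rho,\omega)$ only if $y=\gamma(-t,\omega)$. So, by \eqref{eq:cut}, the terms in $(\partial_t^2+\opL_\eps)v^\beta_\lambda$ containing a derivative of $\chi$ are negligible for $|t|\le2t_0$. The remaining term is negligible by the choice of $a$. Hence, by \eqref{eq:energy},
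\begin{equation}\label{eq:Vv}
V_\lambda^\beta-v_\lambda^\beta\text{ is negligible for }|t|\le2t_0 .
\end{equation}
The next result says that the wave does not return to the origin at later times.

\begin{prp}\label{prp:noreturn}
Let $e_\lambda(t)=V^\beta_\lambda(t,0)-\check\beta_\lambda(t)$.
\begin{enumerate}
\item If $\opL$ is homogeneous, then $|e_\lambda^{(n)}(t)|\lesssim\lambda^{-N}(1+|t|)^{1-n}$ for all $n\in\NN$ and $t\in\RR$.
\item In general, if $\eps=1/\lambda\le\eps_0$, $\kappa>0$ and $\kappa(r-2)<1$, then $|e_\lambda(t)|\lesssim\lambda^{-N}$ for $|t|\lesssim\lambda^\kappa$.
\end{enumerate}
\end{prp}
\begin{proof}
For $|t|\le t_0$ this follows from \eqref{eq:Vv}. For $|t|\ge t_0$ the function $\check\beta_\lambda$ satisfies the required estimates, so we only have to consider $V^\beta_\lambda(t,0)$.

Since $S(0,\omega)=0$, the functions $(\rho,\omega)\mapsto\rho S(y,\omega)/|y|_{\RR^d}$ are bounded in $C^\infty$ on $\supp\beta\times\supp b$. By \eqref{eq:chart}, their gradients are bounded below. Integration by parts then shows that the Cauchy data of $V_\lambda^\beta$ satisfy \eqref{eq:bump}, for every choice of $\beta$.

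Let $\beta_m(\rho)=(i\rho)^{-m}\beta(\rho)$. Then $v_\lambda^\beta=\lambda^{-m}\partial_t^mv_\lambda^{\beta_m}$. By \eqref{eq:Vv}, the difference $V_\lambda^\beta-\lambda^{-m}\partial_t^mV_\lambda^{\beta_m}$ is an exact solution with negligible Cauchy data. By Proposition \ref{prp:dt}, it satisfies the required estimates. The same proposition, applied to $V_\lambda^{\beta_m}$, gives for $|t|\ge t_0$
\[
\lambda^{-m}|\partial_t^{m+n}V_\lambda^{\beta_m}(t,0)|\lesssim\lambda^{d+3-m}|t|^{1-m-n}
\]
in case (i), and
\[
\lambda^{-m}|\partial_t^mV_\lambda^{\beta_m}(t,0)|\lesssim\lambda^{d+3+\kappa}\bigl(\lambda^{-1}+\lambda^{\kappa(r-2)-1}\bigr)^m
\]
in case (ii). It remains to take $m$ large.
\end{proof}

Kernels will be tested against the functions
\[
g_{h,\lambda}=\int h(\tau)\,V^\beta_\lambda(-\tau,\cdot)\,d\tau,\qquad h\in C_c^\infty(I),
\]
which are smooth and supported in a fixed compact set.

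\begin{prp}\label{prp:test}
Let $g=g_{h,\lambda}$.
\begin{enumerate}
\item The function $t\mapsto\cos(t\sqrt{\opL_\eps})g(0)$ is the even part of $h*\check\beta_\lambda+h*e_\lambda$.
\item There is a negligible family $\Theta_\lambda$ on $I\times\lie g$ such that
\[
g(y)=\frac1{2\pi}\int e^{i\rho\vartheta(y)}q(y,\rho)\,\beta(\rho/\lambda)\,\hat h(\rho)\,d\rho+\int h(\tau)\,\Theta_\lambda(\tau,y)\,d\tau .
\]
The first summand is supported in $U_0$.
\item For all $p\in[1,\infty]$, $n\in\NN$ and bounded Borel functions $F$,
\[
\|\nabla^ng\|_p\lesssim\lambda^{n-\nu}\|h\|_p,\qquad|F(\opL_\eps)g(0)|\lesssim\lambda^{d/p-\nu}\,\|F(\opL_\eps)\|_{p\to p}\,\|h\|_p .
\]
\end{enumerate}
\end{prp}
\begin{proof}
Every solution $V$ of the wave equation satisfies $2\cos(t\sqrt{\opL_\eps})V(-\tau)=V(t-\tau)+V(-t-\tau)$, which gives (i).

By \eqref{eq:chart} and \eqref{eq:cut}, $(1-\chi_0(y))v^\beta_\lambda(-\tau,y)$ is negligible for $\tau\in I$. So (ii) follows from \eqref{eq:sp} and \eqref{eq:Vv}.

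The derivatives of order $n$ of the first summand in (ii) are bounded by a multiple of
\[
\lambda^{n-\nu}\int\lambda\,(1+\lambda|\vartheta(y)-\tau|)^{-2}\,|h(\tau)|\,d\tau .
\]
As $\vartheta$ is a submersion, this proves the first estimate in (iii). For the second, Sobolev's embedding on a Euclidean ball of radius $1/\lambda$ gives
\[
|u(0)|\lesssim\lambda^{d/p}\sum_{n\le d+1}\lambda^{-n}\sum_{a_1,\dots,a_n}\|Y^\eps_{a_1}\cdots Y^\eps_{a_n}u\|_p .
\]
We apply this to $u=F(\opL_\eps)g$ and commute the $Y_a^\eps$ with $F(\opL_\eps)$.
\end{proof}

The following result shows that these test functions detect $k_F$ on the interval $RI$.

\begin{prp}\label{prp:detect}
Let $F$ be continuous and supported in a fixed compact subset of $\Rpos$, with $k_F\in L^1(\RR)$. Fix an even $\beta$ such that $\beta(\rho)=1$ whenever $\rho^2$ is in that subset. For $R\ge1/\eps_0$, take $\lambda=R$ and $\eps=1/R$, and set
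\[
\mathrm{Err}=F(R^{-2}\opL_\eps)g_{h,R}(0)-\int k_F(t)\,h(t/R)\,dt .
\]
\begin{enumerate}
\item If $\opL$ is homogeneous, then $|\mathrm{Err}|\lesssim R^{-N}\|F\|_\infty\|h\|_1$.
\item In general, if $\kappa>0$ and $\kappa(r-2)<1$, then
\[
|\mathrm{Err}|\lesssim\Bigl(R^{-N}\|k_F\|_1+R^{1/2}\int_{|t|>R^{1+\kappa}}|k_F(t)|\,dt\Bigr)\|h\|_\infty .
\]
\end{enumerate}
\end{prp}
\begin{proof}
The function $Rk_F(R\,\cdot)$ is even and is unchanged by convolution with $\check\beta_R$. By Proposition \ref{prp:test}(i) and the second identity in \eqref{eq:pair} for $\opL_\eps$,
\[
\mathrm{Err}=\int Rk_F(Rt)\,z(t)\,dt,
\]
where $z$ is the even part of $h*e_R$. Proposition \ref{prp:test}(iii) with $p=2$ shows that $|\cos(t\sqrt{\opL_\eps})g_{h,R}(0)|\lesssim R^{1/2}\|h\|_2$. Hence $|z(t)|\lesssim R^{1/2}\|h\|_\infty$ for all $t$. For $|t|\le R^\kappa$ we have $|z(t)|\lesssim R^{-N}\|h\|_\infty$ by Proposition \ref{prp:noreturn}(ii). This proves (ii).

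For (i), write $k_F=-k_{F_1}''$, where $F_1(\rho^2)=\rho^{-2}F(\rho^2)$. The function $k_{F_1}$ is the convolution of $k_F$ with a Schwartz function, and $\|k_{F_1}\|_2\lesssim\|F\|_\infty$. We integrate by parts twice and use the estimate $\|z''\|_2\lesssim R^{-N}\|h\|_1$, which follows from Proposition \ref{prp:noreturn}(i).
\end{proof}

\section{Stratified groups and sub-Riemannian manifolds}\label{s:strat}

In this section $G$ is stratified and $\opL$ is homogeneous. For Theorem \ref{thm:strat} all frequencies have to be treated at once. The main step is a bound for the Euclidean kernel on one annulus, in a form that can be summed over all scales. Fix an open interval $J\Subset I$, and set $\mu(t)=\min\{t,1/t\}$.

\begin{prp}\label{prp:annulus}
For all $F\in C_c^\infty(\Rpos)$,
\[
\int_{|x|_{\RR^d}\in J}|\Kern_{F(\Delta_d)}(x)|\,dx\lesssim\int_G|\Kern_{F(\opL)}(x)|\,\bigl(\mu(\|x\|)+\mu(|\varpi(x)|)\bigr)\,dx ,
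\]
with a constant independent of $F$ and of its support.
\end{prp}
\begin{proof}
Choose $\beta$ so that $\sum_{j\ge0}\beta(2^{-j}\rho)=1-\zeta(\rho)$, where $\zeta\in C_c^\infty(\RR)$ equals $1$ near $0$. For $h\in C_c^\infty(I)$, let $g_h=\sum_{j\ge0}g_{h,2^j}$. By Proposition \ref{prp:test}(ii), the series converges in $C_c^\infty(G)$, and
\begin{equation}\label{eq:gh}
g_h(y)=(Q_yh)(\vartheta(y))+\int h(\tau)\,\Theta(\tau,y)\,d\tau .
\end{equation}
Here $\Theta$ is smooth and compactly supported in $y$, and $Q_y$ is the Fourier multiplier on $\RR$ with symbol $q(y,\rho)(1-\zeta(\rho))$. The first summand vanishes off $U_0$.

Let $e=\sum_je_{2^j}-\check\zeta$. By Propositions \ref{prp:noreturn}(i) and \ref{prp:test}(i),
\begin{equation}\label{eq:e}
|e^{(n)}(t)|\lesssim(1+|t|)^{1-n},
\end{equation}
and $\cos(t\sqrt\opL)g_h(0)$ is the even part of $h+h*e$. In particular, by \eqref{eq:pair},
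\begin{equation}\label{eq:ident}
g_h(0)=h*e(0),\qquad\int_G\Kern_{F(\opL)}\,g_h=\int_\RR k_F\,(h+h*e).
\end{equation}

We now turn to the Euclidean side. Let $\psi\in C_c^\infty(J)$ with $\|\psi\|_\infty\le1$, and set $\Psi(x)=\psi(|x|_{\RR^d})$. All the estimates below are uniform in $\psi$. We have
\begin{equation}\label{eq:eucl}
\int_{\RR^d}\Kern_{F(\Delta_d)}\Psi=\int_\RR k_F\,m,\qquad m(t)=\cos(t\sqrt{\Delta_d})\Psi(0).
\end{equation}
By the formula for the fundamental solution of the wave equation \cite[\S6.2]{Ho},
\[
m(t)=\frac{\sqrt\pi}{\Gamma(d/2)}\,|t|\;\partial_u^\nu\bigl[u^{d/2-1}\psi(\sqrt u)\bigr]\Big|_{u=t^2}.
\]
Here $\partial_u^\nu$ is convolution with the distribution $u_+^{-\nu-1}/\Gamma(-\nu)$, and its symbol is $(i\rho)^\nu$.

Fix $\eta\in C_c^\infty(I)$ equal to $1$ near $\overline J$. Set $h_0=2\eta m$ and $m_1(t)=(1-\eta(|t|))m(t)$. Then $m$ is the sum of $m_1$ and the even part of $h_0$. The function $m_1$ vanishes for $|t|<\inf J$ and is $O(|t|^{-d})$. The map $\psi\mapsto h_0$ is a pseudodifferential operator of order $\nu$, with principal symbol of the form $c(t)(i\rho)^\nu$. In particular $\|h_0\|_{H^{-\nu}}\lesssim1$.

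By \eqref{eq:sp}, the operator $\psi\mapsto Q_yh_0$ has order zero, and its principal symbol $q_0(y)c(t)$ does not depend on $\rho$. It is therefore the sum of a multiplication operator and an operator of order $-1$. Both are bounded on $L^\infty(\RR)$, uniformly in $y$. So \eqref{eq:gh} gives $\|g_{h_0}\|_\infty\lesssim1$.

To obtain decay at small and large scales, we correct $h_0$ slightly. Consider the three linear functionals on $C_c^\infty(I)$ given by
\[
\int h(\tau)\,d\tau,\qquad\int\tau h(\tau)\,d\tau,\qquad\int e(-\tau)h(\tau)\,d\tau .
\]
Fix a finite-dimensional complement of their common kernel. Decompose $h_0=h+h_1$, with $h$ in the kernel and $h_1$ in the complement. The three functionals are $O(1)$ on $h_0$, so $h_1$ stays in a bounded subset of $C_c^\infty(I)$. Hence $\|h\|_{H^{-\nu}}\lesssim1$ and $\|g_h\|_\infty\lesssim1$.

By \eqref{eq:ident}, $g_h(0)=0$. By \eqref{eq:gh}, $\nabla g_h$ is bounded near the origin. As $g_h$ is supported in a fixed compact set, it follows that
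\[
|g_h(x)|\lesssim\mu(\|x\|).
\]
Similarly, $h*e$ vanishes at $0$ and has locally bounded derivative. Moreover
\[
h*e(t)=\int h(\tau)\,\bigl[e(t-\tau)-e(t)+\tau e'(t)\bigr]\,d\tau .
\]
By \eqref{eq:e}, the bracket and all its $\tau$-derivatives are $O((1+|t|)^{-1})$. Thus $|h*e(t)|\lesssim\mu(|t|)$, and the function $\phi=m_1+h_1-h*e$ satisfies the same bound.

Since $k_F$ is even, \eqref{eq:eucl}, \eqref{eq:ident} and \eqref{eq:push} now give
\[
\int_{\RR^d}\Kern_{F(\Delta_d)}\Psi=\int_\RR k_F\,(h+h_1+m_1)=\int_G\Kern_{F(\opL)}\,(g_h+\phi\circ\varpi).
\]
We conclude by taking the supremum over $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strat}]
Apply Proposition \ref{prp:annulus} to $F(R^{-2}\cdot)$, rescale both sides, and integrate over $R\in\Rpos$ with respect to $dR/R$. Since $\int_0^\infty\mu(t)\,dt/t<\infty$, we obtain
\begin{equation}\label{eq:smoothF}
\|\Kern_{F(\Delta_d)}\|_1\lesssim\|\Kern_{F(\opL)}\|_1\qquad\text{for all }F\in C_c^\infty(\Rpos).
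\end{equation}

Let now $F$ be bounded and Borel. Let $(\theta_n)$ be a smooth nonnegative approximate identity on the multiplicative group $\Rpos$, with supports shrinking to $1$. With $\zeta$ as above, set
\[
F_n(\lambda)=\bigl(\zeta(\lambda/n)-\zeta(n\lambda)\bigr)\int_0^\infty F(u\lambda)\,\theta_n(u)\,\frac{du}u .
\]
Then $F_n\in C_c^\infty(\Rpos)$, and $F_n\to F$ boundedly and locally in measure. By homogeneity and Hulanicki's theorem,
\[
\|\Kern_{F_n(\opL)}\|_1\le2\|\Kern_{\zeta(\opL)}\|_1\|F(\opL)\|_{1\to1}.
\]
So \eqref{eq:main} follows from \eqref{eq:smoothF}.

Suppose finally that $K=\Kern_{F(\opL)}$ is integrable. After subtracting a multiple of $e^{-\lambda}$ from $F$, we may assume that $\int_GK=0$. The kernels of $\zeta(t\opL)$ are the $L^1$-normalised dilates of a Schwartz function of integral $1$. Hence $K*\Kern_{\zeta(\opL/n)}\to K$ and $K*\Kern_{\zeta(n\opL)}\to0$ in $L^1(G)$. Dilations act continuously on $L^1(G)$, so $\Kern_{F_n(\opL)}\to K$. By \eqref{eq:smoothF}, the sequence $\Kern_{F_n(\Delta_d)}$ converges in $L^1(\RR^d)$, and its limit is $\Kern_{F(\Delta_d)}$.
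\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
At a suitable point of $M$, the given operator $\opL$ has as its local model a homogeneous sub-Laplacian $\opL_o$ on a stratified group of dimension $d$; see the proof of \cite[Theorem 1.1]{MMN}. By \cite[Theorem 5.2]{Ma},
\[
\|F(\opL_o)\|_{p\to p}\le\sup_{0<t\le1}\|F(t\opL)\|_{p\to p}\qquad\text{for all }F\in C_0(\Rnon).
\]
So (i) follows from Theorem \ref{thm:strat}, and it is enough to prove (ii) for $\opL_o$.

By Hulanicki's theorem we may replace $F$ with $\eta F$. After averaging over dilations as above, we may also assume that $F$ is smooth. Recall that $\|F\|_\infty\le\|F(\opL_o)\|_{p\to p}$, and that the latter norm is unchanged if we dilate $F$ or replace $p$ with $p'$. Propositions \ref{prp:detect}(i) and \ref{prp:test}(iii) then give
\[
\Bigl|\int k_F(t)\,h(t/R)\,dt\Bigr|\lesssim R^{d/p'-\nu}\,\|F(\opL_o)\|_{p\to p}\,\|h\|_{p'}
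\]
for all $h\in C_c^\infty(I)$ and $R\ge1/\eps_0$. By duality,
\[
\|k_F\|_{L^p(RI)}\lesssim R^{(d-1)/p'-\nu}\|F(\opL_o)\|_{p\to p}=R^{-(d-1)(1/p-1/2)}\|F(\opL_o)\|_{p\to p}.
\]
For large $R$, the interval $(R,2R)$ is covered by a bounded number of such dilates of $I$. For bounded $R$ we use $\|k_F\|_\infty\lesssim\|F\|_\infty$.
\end{proof}

\section{Nonhomogeneous sub-Laplacians}\label{s:nilp}

We return to an arbitrary sub-Laplacian on a simply connected nilpotent group.

\begin{prp}\label{prp:nilp}
The estimate \eqref{eq:nilp} holds whenever $F=\tilde F$ is continuous.
\end{prp}
\begin{proof}
The space $L^1_s(G)$ is a convolution algebra containing $\Kern_{\eta(\opL)}$. So we may replace $F$ with $\eta F$. Let $K=\Kern_{F(\opL)}$. By \eqref{eq:push}, $\|F\|_\infty\le\|k_F\|_1\le\|K\|_1$.

Let $R\ge1/\eps_0$ and $\eps=1/R$, and let $h\in C_c^\infty(I)$ with $\|h\|_\infty\le1$. By \eqref{eq:scale}, \eqref{eq:pair} and Proposition \ref{prp:test},
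\[
|F(R^{-2}\opL_\eps)g_{h,R}(0)|=\Bigl|\int_GK\,(g_{h,R}\circ\delta_{1/R})\Bigr|\lesssim R^{-\nu}\int_{\delta_RU_0}|K|+R^{-N}\|K\|_1 .
\]
We apply Proposition \ref{prp:detect}(ii) and take the supremum over $h$. If $\kappa>0$ and $\kappa(r-2)<1$, this gives
\[
\int_{RI}|k_F|\lesssim R^{-\nu}\int_{\delta_RU_0}|K|+R^{-N}\|K\|_1+R^{1/2}\int_{|t|>R^{1+\kappa}}|k_F| .
\]
On $\delta_RU_0$ we have $R\simeq\|x\|\lesssim1+|x|$. Multiply by $R^\alpha$, where $0\le\alpha\le s+\nu$, and integrate with respect to $dR/R$. The result is
\begin{equation}\label{eq:boot}
\|F\|_{A^\alpha}\lesssim\|K\|_{L^1_s}+\|F\|_{A^{\iota(\alpha)}},\qquad\iota(\alpha)=\frac{\alpha+1/2}{1+\kappa}.
\end{equation}
If $\opL$ is homogeneous, we can use Proposition \ref{prp:detect}(i) instead. The last term is then absent, and the proof is complete. This covers all abelian groups.

For the general case we use induction on $d$. Let $G$ be nonabelian, so that $2\le r\le d-1$. The quotient of $G$ by a central one-parameter subgroup is simply connected and nilpotent of dimension $d-1$. The projection does not increase Carnot--Carath\'eodory distances. Lemma \ref{lem:quot} and the inductive hypothesis therefore give
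\begin{equation}\label{eq:start}
\|F\|_{A^{(d-2)/2}}\lesssim\|K\|_{L^1_s}.
\end{equation}
Since $r<d$, we can choose $\kappa$ with
\[
\kappa(r-2)<1<\kappa(d-2).
\]
The map $\iota$ is an increasing contraction with fixed point $1/(2\kappa)<(d-2)/2$. Its iterates starting from $s+\nu$ decrease, and they fall below $(d-2)/2$ after finitely many steps. Thus finitely many applications of \eqref{eq:boot}, followed by \eqref{eq:start}, give $\|F\|_{A^{s+\nu}}\lesssim\|K\|_{L^1_s}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:htype}]
Both $G$ and $\RR^d$ are stratified. So \eqref{st:rl} holds for them by \cite[Theorem 1.4]{MRT}, and their Plancherel measures are equivalent to the Lebesgue measure. By Proposition \ref{prp:nilp}, each of (i) and (ii) implies (iii).

Conversely, take $\eta\in C_c^\infty(\Rpos)$ equal to $1$ on $\supp F$, and let $K_t=\cos(t\sqrt\opL)\Kern_{\eta(\opL)}$. Then $\Kern_{F(\opL)}=\int k_F(t)K_t\,dt$, so it suffices to show that $\|K_t\|_{L^1_s}\lesssim(1+|t|)^{s+\nu}$.

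For $|t|\le1$ this follows from Hulanicki's theorem. For $|t|\ge1$ we have $\|K_t\|_1\lesssim|t|^\nu$ by \cite[Theorem 1.2]{MSe}, which takes care of the region $|x|\le2|t|$. Write $\Kern_{\eta(\opL)}=\sum_{j\ge0}\phi_j$, where $\phi_j$ is supported in $\{|x|\le2^j\}$ and $\|\phi_j\|_2\lesssim2^{-jN}$. Then $\cos(t\sqrt\opL)\phi_j$ is supported in $\{|x|\le2^j+|t|\}$. So only the terms with $2^j\ge|t|$ contribute to the region $|x|>2|t|$. By the Cauchy--Schwarz inequality, the sum of their $L^1_s$ norms is $O(1)$.

This proves that (iii) implies (i). The same argument applies on $\RR^d$, where the estimate $\|K_t\|_1\lesssim|t|^\nu$ is classical.
\end{proof}

\section{Continuity of the multiplier}\label{s:cont}

In view of Proposition \ref{prp:nilp}, the next statement is all that is still needed for Theorem \ref{thm:nilp}. As in the treatment of the plane motion group in \cite{MRT}, we follow eigenvalues along a one-parameter family of representations. Here the eigenvalues are not known to be simple or monotone, and we use a counting argument instead.

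\begin{prp}\label{prp:rl}
Statement \eqref{st:rl} holds for every sub-Laplacian on a simply connected nilpotent Lie group.
\end{prp}
\begin{proof}
Let $K=\Kern_{F(\opL)}\in L^1(G)$. Since $\Kern_{\bar F(\opL)}=\bar K$, we may assume that $F$ is real.

For $\ell\in\lie g^*$, let $\pi_\ell$ be the associated irreducible unitary representation. We use two facts from \cite[Chapter 4]{CG}. First, for $\phi\in\Sz(G)$ the operator $\pi_\ell(\phi)$ is of trace class, and its trace is the integral of the Euclidean Fourier transform of $\phi$ against the canonical measure of the coadjoint orbit of $\ell$. This measure is tempered. The orbit of $t\ell$ and its measure are obtained by scaling, so $t\mapsto\tr\pi_{t\ell}(\phi)$ is smooth on $\Rpos$. Second, null sets for the group Plancherel measure correspond to Lebesgue null sets in $\lie g^*$.

Set $L_t=d\pi_{t\ell}(\opL)$ and $B_t=\pi_{t\ell}(K)$. By \cite[Proposition 5.4]{MRT}, $\pi(K)=F(d\pi(\opL))$ for Plancherel-almost every $\pi$. Hence almost every $\ell$ is nonzero on the centre of $\lie g$ and satisfies
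\begin{equation}\label{eq:ae}
B_t=F(L_t)\qquad\text{for almost all }t>0 .
\end{equation}
Fix such an $\ell$.

For $\Psi\in\Sz(\RR)$ and all $t>0$, we have $\Psi(L_t)=\pi_{t\ell}(\Kern_{\Psi(\opL)})$ by \cite[Proposition 1.5]{MRT}. So $L_t$ has discrete spectrum and commutes with the self-adjoint operator $B_t$. The lowest eigenvalue of $L_t$ tends to $\infty$ as $t\to\infty$. Indeed, differentiating the heat kernel in a central direction on which $\ell\ne0$ shows that $\|e^{-L_t}\|\lesssim1/t$. The lowest eigenvalue tends to $0$ as $t\to0$. Indeed, the $\pi_{t\ell}$ can be induced from a fixed subgroup, and they then converge strongly to a quasi-regular representation, in which the heat kernel has norm $1$ by amenability.

Let $n_t$ be the counting measure, with multiplicities, of the joint eigenvalues $(\lambda,z)$ of $(L_t,B_t)$. Note that $|z|\le\|K\|_1$. For $\Psi\in C_c^\infty(\RR)$ and $j\in\NN$,
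\[
\int\Psi(\lambda)z^j\,dn_t=\tr\pi_{t\ell}(K^{*j}*\Kern_{\Psi(\opL)}).
\]
For $j=0$ this is a smooth function of $t$. For all $j$ it is continuous: the trace norm of $\Psi(L_t)$ is locally bounded, and $K$ can be approximated in $L^1$ by Schwartz functions. Thus $n_t$ depends continuously on $t$ in the vague topology.

Let $\Lambda$ be outside the spectrum of $L_{t_1}$. For $t$ near $t_1$, the joint eigenvalues with $\lambda<\Lambda$ form a continuous unordered tuple. They can therefore be listed as finitely many continuous \emph{branches} $(\lambda(t),z(t))$ \cite[Theorem II.5.2]{Ka}. The power sums of the $\lambda(t)$ are smooth, so the $\lambda(t)$ are the roots of a real-rooted monic polynomial with smooth coefficients. By Bronshtein's theorem \cite{Br}, these roots, arranged in increasing order, are locally Lipschitz. Consequently each function $\lambda(\cdot)$ maps null sets to null sets.

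By \eqref{eq:ae}, $z(t)=F(\lambda(t))$ almost everywhere on each branch. This has two consequences, for any $y>0$.
\begin{itemize}
\item[(a)] If $\lambda(\cdot)=y$ on an interval, then $z(\cdot)$ is constant there.
\item[(b)] If $\lambda(t_1)=y$ and $\lambda(\cdot)$ takes values greater (resp.\ smaller) than $y$ arbitrarily near $t_1$, then $F$ has essential right (resp.\ left) limit $z(t_1)$ at $y$, with respect to the Lebesgue measure.
\end{itemize}
For (b), note that the image under $\lambda(\cdot)$ of any small interval about $t_1$ contains a one-sided neighbourhood of $y$. Almost every point of this neighbourhood is $\lambda(t)$ for some $t$ in that interval with $F(\lambda(t))=z(t)$.

We claim that $F$ has an essential limit at every $y>0$. Suppose not. Write $c$ for the essential left limit at $y$, if it exists. Let $P=\{\lambda<y\}\cup\{(y,c)\}$, the last point being omitted if $c$ does not exist. We show that $n_t(P)$ is locally constant. Near a given $t_1$, only the branches with $\lambda(t_1)=y$ need to be examined.

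If such a branch is outside $P$ at $t_1$, then $\lambda(t)\ge y$ near $t_1$ by (b). By the continuity of $z(\cdot)$, the branch stays outside $P$. If instead $z(t_1)=c$, then $\lambda(t)\le y$ near $t_1$, since otherwise $c$ would also be the right limit. Suppose that $\lambda(t)=y$ at such a $t$. The component of $\{\lambda(\cdot)=y\}$ containing $t$ either contains $t_1$, or has an endpoint at which (b) applies from the left. In both cases $z(t)=c$, by (a). So the branch stays in $P$.

Thus $n_t(P)$ is constant. But it is positive for small $t$ and zero for large $t$, and this contradiction proves the claim.

The essential limit $\tilde F$ is continuous on $\Rpos$ and does not depend on $\ell$. Suppose that $y>0$ and $z\ne\tilde F(y)$. By (b) and (a), a branch passing through $(y,z)$ is constant near that time. So $n_t(\{(y,z)\})$ is locally constant, and hence zero. Therefore $z=\tilde F(\lambda)$ for all joint eigenvalues with $\lambda>0$. By \eqref{eq:ae}, it follows that $F=\tilde F$ on the positive eigenvalues of $d\pi(\opL)$, for Plancherel-almost every $\pi$.

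By \cite[Proposition 5.5]{MRT}, $\sigma_\opL$ is the integral of the eigenvalue counting measures of the $d\pi(\opL)$ against the group Plancherel measure. Moreover $\sigma_\opL(\{0\})=0$, as $G$ is noncompact. So $F=\tilde F$ $\sigma_\opL$-almost everywhere.

It remains to check the behaviour of $\tilde F$ at $0$ and $\infty$. Every $y>0$ is the lowest eigenvalue of some $L_t$. A corresponding unit joint eigenvector $v$ satisfies $\|\pi_{t\ell}(x)v-v\|\le\sqrt y\,|x|$. Hence
\[
\Bigl|\tilde F(y)-\int_GK\Bigr|\le\int_G|K(x)|\min\{2,\sqrt y\,|x|\}\,dx ,
\]
so $\tilde F$ extends continuously to $0$. Finally $k_{\tilde F}\in L^1(\RR)$ by Lemma \ref{lem:quot}, so $\tilde F$ vanishes at infinity.
\end{proof}

\begin{rem}\label{rem:reduced}
Simple connectedness cannot be dropped. Consider the standard sub-Laplacian on the reduced Heisenberg group $\CC\times(\RR/2\pi\mathbb Z)$. The spectral projection onto its eigenvalue $1$ has a Schwartz kernel, namely a multiple of $(z,u)\mapsto e^{-|z|^2/4}\cos u$. The measure $\sigma_\opL$ has an atom at $1$, and it also dominates a multiple of the Lebesgue measure, because of the quotient $\CC$. So the characteristic function of $\{1\}$ has no continuous representative modulo $\sigma_\opL$.
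\end{rem}

\end{document}
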